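\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{fact}[definition]{Fact}
\newtheorem{conjecture}[definition]{Conjecture}

\newcommand{\inj}{\mathrm{inj}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{\bf\Large A Gy\H{o}ri--Pach--Simonovits theorem for complete hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tur\'{a}n's construction of a $K^r_{(r-1)\ell+1}$-free $r$-graph splits the vertices into $\ell$ parts and takes every $r$-set that is not inside a part. We call such an $r$-graph complete $\ell$-chromatic. By results of Sidorenko and of Ma--Zhao, this construction does not in general maximize the number of edges in any uniformity $r\ge 3$.

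We prove that it nevertheless solves a large class of generalized Tur\'{a}n problems exactly. Let $Q$ be complete $\ell$-chromatic, with parts of size at least $3$ if $r=3$ and at least $r+O(\sqrt{r\log r})$ in general. Then, for every $\ell$ and every $n\ge v(Q)$, each $n$-vertex $K^r_{(r-1)\ell+1}$-free $r$-graph with the most copies of $Q$ is complete $\ell$-chromatic. We also prove stability and show that the condition on the part sizes is asymptotically best possible. The proof replaces Zykov symmetrization by an LYM-type inequality for a random greedy process.
\end{abstract}

\section{Introduction}\label{SEC:Introduction}
Let $r\ge 3$. An \textbf{$r$-graph} $\cH$ is a family of $r$-subsets, called edges, of a finite set $V(\cH)$. We put $v(\cH)\coloneqq |V(\cH)|$ and write $K_t^r$ for the complete $r$-graph on $t$ vertices. An \textbf{embedding} of an $r$-graph $Q$ into $\cH$ is an injection $V(Q)\to V(\cH)$ that sends edges to edges. The number of embeddings is denoted by $\inj(Q,\cH)$, and the \textbf{$Q$-degree} of a vertex is the number of embeddings whose image contains it. For an $r$-graph $F$, let
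\begin{align*}
 \inj(n,Q,F)\coloneqq\max\left\{\inj(Q,\cH)\colon v(\cH)=n \text{ and $\cH$ contains no copy of $F$}\right\}.
\end{align*}
Dividing by $|\mathrm{Aut}(Q)|$ gives the \textbf{generalized Tur\'{a}n number} $\ex(n,Q,F)$, see~\cite{AS16}.

For graphs, the basic case $F=K_{\ell+1}$ was solved by Tur\'{a}n~\cite{Tur41} when $Q$ is an edge, and by Zykov~\cite{Zyk49} and Erd\H{o}s~\cite{Erd62} when $Q$ is a clique. Gy\H{o}ri--Pach--Simonovits~\cite{GPS91} showed that a complete $\ell$-partite graph is extremal whenever $Q$ is complete multipartite with at most $\ell$ parts. Chen--Liu~\cite{CL24} carried this theorem over to hypergraphs, together with a strong form of stability, in the case where $F$ is the \emph{expansion} of a clique or of an edge-critical graph. A forbidden expansion essentially constrains only the graph of covered pairs, and this makes Zykov symmetrization available.

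The case where $F$ is a \emph{complete} $r$-graph is much less understood. Symmetrization does not apply, and the Tur\'{a}n density $\pi(K_t^r)$ is unknown for all $t>r\ge3$. When $t=(r-1)\ell+1$, Tur\'{a}n conjectured that it is asymptotically optimal to take $\ell$ equal parts and all $r$-sets that are not inside a part. Sidorenko disproved this conjecture in every uniformity $r\ge4$ (see~\cite{Sid95}). Ma--Zhao~\cite{MZ26} have just disproved it for $r=3$ and every $\ell\ge 2$.

For other choices of $Q$, Bodn\'{a}r~\cite{Bod23} gave a general upper bound on the density of cliques, and a flag algebra proof that the maximum density of $K_4^3$ in $K_5^3$-free $3$-graphs is $3/8$. The $\ell_2$-norm problem, which asymptotically counts pairs of edges sharing two vertices, was solved for $K_4^3$ and $K_5^3$ by Balogh--Clemen--Lidick\'{y}~\cite{BCL22}, with an exact result for $K_4^3$ in~\cite{BCD25}. These sharp results concern small forbidden cliques and rely on flag algebras.

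In this work, we prove a version of the Gy\H{o}ri--Pach--Simonovits theorem for the forbidden clique $K^r_{(r-1)\ell+1}$. It holds for every $r$, every $\ell$ and every $n$. Our main tool (Theorem~\ref{THM:domination}) delivers the outcome that symmetrization would give. We do not solve the problem when $Q$ is an edge or a clique, and Proposition~\ref{PROP:sharp} shows that our conclusion can fail for cliques.

The rest of this section gives the definitions and the general results. Section~\ref{SEC:applications} contains the applications, and Sections~\ref{SEC:prelim}--\ref{SEC:proof-applications} contain the proofs. Throughout, $r\ge3$ and $\ell\ge2$ are integers, and $(x)_k\coloneqq x(x-1)\cdots(x-k+1)$.

\subsection{Definitions}
For pairwise disjoint sets $V_1,\dots,V_\ell$, the \textbf{complete $\ell$-chromatic} $r$-graph $\cB(V_1,\dots,V_\ell)$ consists of all $r$-subsets of $V_1\cup\dots\cup V_\ell$ that lie in no single $V_i$. We also denote it by $\cB(\mathbf n)$, where $\mathbf n=(|V_1|,\dots,|V_\ell|)$. Its subgraphs are called \textbf{weakly $\ell$-colorable}. The \textbf{Tur\'{a}n $r$-graph} $B^r(n,\ell)$ is the complete $\ell$-chromatic $r$-graph on $n$ vertices whose part sizes differ by at most one. We set
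\begin{align*}
 K\coloneqq K^r_{(r-1)\ell+1}
 \quad\text{and}\quad
 s\coloneqq
 \begin{cases}
 3, & \text{if } r=3,\\
 \left\lceil r+1+\sqrt{2r\ln r}+\ln r\right\rceil, & \text{if } r\ge4.
 \end{cases}
\end{align*}
By the Pigeonhole Principle, every weakly $\ell$-colorable $r$-graph is $K$-free.

\begin{definition}\label{DEF:anchored}
An $r$-graph $Q$ is \textbf{anchored} if there are a partition $Q_1\cup\dots\cup Q_\ell=V(Q)$ and $s$-sets $A_i\subset Q_i$ such that
\begin{enumerate}[label=(\roman*)]
 \item $Q\subset\cB(Q_1,\dots,Q_\ell)$, and
 \item $Q$ contains every edge of $\cB(Q_1,\dots,Q_\ell)$ that has at most one vertex outside $A_1\cup\dots\cup A_\ell$.
\end{enumerate}
\end{definition}
Every complete $\ell$-chromatic $r$-graph whose parts have size at least $s$ is anchored. Moreover, every weakly $\ell$-colorable $r$-graph is an induced subgraph of an anchored one with $s\ell$ more vertices.

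\subsection{General results}
The first theorem says that every $K$-free $r$-graph is dominated by a mixture of complete $\ell$-chromatic ones.

\begin{theorem}\label{THM:domination}
For every $n$-vertex $K$-free $r$-graph $\cH$ there is a random complete $\ell$-chromatic $r$-graph $\mathbf B$ on $n$ vertices such that
\begin{align*}
 \inj(Q,\cH)\le\E\left[\inj(Q,\mathbf B)\right]\quad\text{for every anchored $r$-graph $Q$}.
\end{align*}
\end{theorem}

We also determine the structure of the extremal and near-extremal $r$-graphs.

\begin{theorem}\label{THM:exact}
Let $Q$ be anchored and $n\ge v(Q)$. Every $n$-vertex $K$-free $r$-graph $\cH$ with $\inj(Q,\cH)=\inj(n,Q,K)$ is complete $\ell$-chromatic.
\end{theorem}

\begin{theorem}\label{THM:stability}
Let $Q$ be anchored. For every $\varepsilon>0$ there are $\delta>0$ and $N_0$ such that every $K$-free $r$-graph $\cH$ on $n\ge N_0$ vertices with $\inj(Q,\cH)\ge(1-\delta)\,\inj(n,Q,K)$ differs from a complete $\ell$-chromatic $r$-graph in at most $\varepsilon n^r$ edges.
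\end{theorem}

Theorems~\ref{THM:domination},~\ref{THM:exact}, and~\ref{THM:stability} are proved in Section~\ref{SEC:proof-general}.

\section{Applications in generalized Tur\'{a}n problems}\label{SEC:applications}

\subsection{Complete $\ell$-chromatic hypergraphs versus cliques}
The following special case of Theorem~\ref{THM:exact} is the announced analog of the theorem of Gy\H{o}ri--Pach--Simonovits.

\begin{theorem}\label{THM:GPS}
Let $Q$ be a complete $\ell$-chromatic $r$-graph whose parts have size at least $s$, and let $n\ge v(Q)$. Then
\begin{align*}
 \inj\left(n,Q,K^r_{(r-1)\ell+1}\right)=\max\left\{\inj(Q,\cB(\mathbf n))\colon n_1+\dots+n_\ell=n\right\},
\end{align*}
and every extremal $r$-graph is complete $\ell$-chromatic.
\end{theorem}

For $r=3$ the hypothesis is that all parts have size at least $3$. It cannot be dropped. A single edge is complete $2$-chromatic with parts of sizes $1$ and $2$, and for this $Q$ the conclusion is false by~\cite{MZ26}. For large $r$ we have $s=(1+o(1))r$, and the next proposition shows that this is asymptotically best possible.

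\begin{proposition}\label{PROP:sharp}
Fix $\ell\ge2$, let $r$ be sufficiently large, and let $Q$ be complete $\ell$-chromatic with all parts of size $r-1-\lceil3\ln r\rceil$. For all sufficiently large $n$, no complete $\ell$-chromatic $r$-graph attains $\inj(n,Q,K)$.
\end{proposition}

\subsection{Tur\'{a}n-goodness}
A graph $Q$ is called $K_{\ell+1}$-Tur\'{a}n-good~\cite{GP22} if the Tur\'{a}n graph attains $\ex(n,Q,K_{\ell+1})$ for all large $n$. Every graph has this property once $\ell$ is large~\cite{MNNRW23}, and Chen--Liu~\cite{CL24} proved the corresponding statement for expansions. By~\cite{MZ26}, the statement for complete $3$-graphs fails already for a single edge. In contrast, Tur\'{a}n's construction is exactly optimal for counting its own smaller versions.

\begin{theorem}\label{THM:good}
For all $n\ge q\ge s\ell$, the Tur\'{a}n $r$-graph $B^r(n,\ell)$ is the unique $n$-vertex $K^r_{(r-1)\ell+1}$-free $r$-graph with the maximum number of copies of $B^r(q,\ell)$.
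\end{theorem}
\noindent\textbf{Remark.}
The $3$-graph $B^3(3\ell,\ell)$ is $K^3_{3\ell}$ with a perfect matching removed. Theorem~\ref{THM:good} gives
\begin{align*}
 \ex\left(n,B^3(3\ell,\ell),K^3_{2\ell+1}\right)=\prod_{i=0}^{\ell-1}\binom{\lfloor (n+i)/\ell\rfloor}{3}
 \quad\text{for all $\ell\ge2$ and $n\ge3\ell$}.
\end{align*}

\subsection{Degree-stability}
In the framework of~\cite{CL24}, exact results are deduced from degree-stability, which is in turn deduced from vertex-extendability. For complete hypergraphs both properties fail with respect to the weakly $\ell$-colorable $r$-graphs. In particular, Theorem~\ref{THM:stability} has no minimum degree version.

\begin{proposition}\label{PROP:degree}
Let $Q$ be anchored and $n$ be large. There is an $n$-vertex $K$-free $r$-graph with minimum $Q$-degree at least $(1-O(1/n))\,v(Q)\,\inj(n,Q,K)/n$ that is not weakly $\ell$-colorable, but becomes so after the removal of one vertex.
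\end{proposition}

Theorem~\ref{THM:good} and Propositions~\ref{PROP:sharp} and~\ref{PROP:degree} are proved in Section~\ref{SEC:proof-applications}.

\section{Preparations}\label{SEC:prelim}
In Sections~\ref{SEC:prelim} and~\ref{SEC:LYM} we fix an $n$-vertex $K$-free $r$-graph $\cH$. We write $S+z$ for $S\cup\{z\}$ and $S-z$ for $S\setminus\{z\}$.

\subsection{Frames}
A \textbf{frame} is a set $I\subset V(\cH)$ that can be partitioned into $s$-sets $B_1,\dots,B_\ell$, called \textbf{blocks}, so that $\cB(B_1,\dots,B_\ell)\subset\cH$. A \textbf{certificate} of a vertex $z\notin I$ is an $(r-1)$-set $C\subset I$ with $C+z\notin\cH$. The next fact is the only place where the proofs of the general results use $K$-freeness.

\begin{fact}\label{FACT:frame}
Let $I$ be a frame with blocks $B_1,\dots,B_\ell$.
\begin{enumerate}[label=(\roman*)]
 \item No block contains an edge. Hence the non-edges in $I$ are exactly the $r$-subsets of the blocks, and $I$ determines its blocks.
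 \item If $z\notin I$ and $S_i\in\binom{B_i}{r-1}$ for each $i\in[\ell]$, then $S_1\cup\dots\cup S_\ell$ contains a certificate of $z$.
\end{enumerate}
\end{fact}
\begin{proof}
An edge inside one block, together with $r-1$ vertices from each other block, would span $K$. This gives (i). The set $S_1\cup\dots\cup S_\ell$ spans a clique on $(r-1)\ell$ vertices, and $z$ cannot extend this clique. This gives (ii).
\end{proof}

We call $z\notin I$ a \textbf{clone} of $B_i$ if all certificates of $z$ lie in $B_i$. By Fact~\ref{FACT:frame}(ii), every $(r-1)$-subset of $B_i$ is then a certificate of $z$. We call $z\notin I$ a \textbf{stray} if no certificate of $z$ lies inside a block.

\begin{fact}\label{FACT:exchange}
Let $z$ be a clone of the block $B_i$ of a frame $I$, and let $y\in B_i$. Then $I'\coloneqq I-y+z$ is a frame, with blocks $B_i'\coloneqq B_i-y+z$ and $B_j'\coloneqq B_j$ for $j\ne i$. If a vertex is a clone of $B_j$ in $I$ and of $B_k'$ in $I'$, then $j=k$.
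\end{fact}
\begin{proof}
The first statement is immediate from the definition of a clone. For the second, note that $B_j\cap B_j'$ has at least $s-1\ge r-1$ vertices. So it contains a certificate of the vertex in question, and this certificate must lie in $B_k'$.
\end{proof}

\begin{lemma}\label{LEMMA:dead}
Let $I$ be a frame, $z\notin I$ and $S\subset I$. Let $C\subset S$ be a certificate of $z$, and let $B$ be a block meeting $C$. Suppose that
\begin{enumerate}[label=(\roman*)]
 \item $C\subset B\subset S$, or
 \item $C\not\subset B$ and $|B\cap S|\ge r$.
\end{enumerate}
Then no frame contains $S+z$.
\end{lemma}
\begin{proof}
Suppose that a frame $I'$ contains $S+z$. By Fact~\ref{FACT:frame}(i), intersecting non-edges in $I'$ lie in the same block. In both cases $|B\cap S|\ge r$, and all $r$-subsets of $B\cap S$ are non-edges. Hence $B\cap S$ lies in one block $B'$ of $I'$, and so does the non-edge $C+z$. In case (i) this gives $|B'|\ge s+1$, which is impossible. In case (ii), a vertex of $C\setminus B$ and $r-1$ vertices of $B\cap S$ form an edge inside $B'$, which is also impossible.
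\end{proof}

\subsection{Three estimates}
For real $\nu\ge s$, define
\begin{align*}
 g(\nu)\coloneqq\ln\binom{\nu}{s},\qquad
 c(\nu)\coloneqq g'(\nu)=\sum_{k=0}^{s-1}\frac1{\nu-k},\qquad
 \Delta(\nu)\coloneqq g(\nu+1)-g(\nu)=\ln\frac{\nu+1}{\nu+1-s}.
\end{align*}
Since $g$ is concave, $\Delta(\nu)\le c(\nu)$. The first estimate will let us round real part sizes to integers.

\begin{lemma}\label{LEMMA:round}
Let $N\ge s$ be an integer, $0\le x<1$ and $\nu=N+x$. Then
\begin{align*}
 g(\nu)-x\left(c(\nu)-\Delta(\nu)\right)\le(1-x)g(N)+xg(N+1).
\end{align*}
\end{lemma}
\begin{proof}
Let $a\ge1$. Since $(a+t)^{-2}$ is decreasing in $t$ and $a+t+1\le2(a+t)$, we have
\begin{align*}
 \ln\frac{a+x}{a}-\frac{x}{a+x}
 &=\int_0^x\frac{t\,\mathrm dt}{(a+t)^2}
 \le\frac x2\int_0^x\frac{\mathrm dt}{(a+t)^2}\\
 &\le x\int_0^x\frac{\mathrm dt}{(a+t)(a+t+1)}
 =x\ln\frac{a+1}{a}-x\ln\frac{a+x+1}{a+x}.
\end{align*}
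Summing over $a=N,N-1,\dots,N-s+1$ gives $g(\nu)-g(N)-xc(\nu)\le x\Delta(N)-x\Delta(\nu)$, as required.
\end{proof}

Let $E_{i,k}$, for $i\ge1$ and $k\in[s]$, be independent exponential random variables of mean $1$. For $\nu\ge s$ and $j\in[s]$, put
\begin{align}\label{equ:T}
 T_{i,j}(\nu)\coloneqq\sum_{k=1}^{j}\frac{E_{i,k}}{\nu-k+1}.
\end{align}
Then $T_{i,j}(\nu)$ is decreasing in $\nu$, and $\E\,T_{i,s}(\nu)=c(\nu)$.

\begin{lemma}\label{LEMMA:large-r}
Let $r\ge4$ and $\nu\ge s$. Then $\E\max_{i\in[r-1]}T_{i,r}(\nu)\le\Delta(\nu)-\frac1{\nu+1}$.
\end{lemma}
\begin{proof}
Put $X_i\coloneqq(\nu-r+1)\left(T_{i,r}(\nu)-\E\,T_{i,r}(\nu)\right)$. This is a sum of $r$ independent terms $\beta_k(E_{i,k}-1)$ with $0<\beta_k\le1$. Since $-\theta-\ln(1-\theta)\le\frac{\theta^2}{2(1-\theta)}$ for $\theta\in(0,1)$, we have $\ln\E\,e^{\theta X_i}\le\frac{r\theta^2}{2(1-\theta)}$. By Jensen's inequality,
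\begin{align*}
 \E\max_{i\in[r-1]}X_i\le\frac1\theta\ln\sum_{i\in[r-1]}\E\,e^{\theta X_i}\le\frac{\ln r}{\theta}+\frac{r\theta}{2(1-\theta)}.
\end{align*}
For $\frac{1-\theta}{\theta}=\sqrt{r/(2\ln r)}$, the right-hand side equals $\ln r+\sqrt{2r\ln r}\le s-r-1$. Therefore,
\begin{align*}
 \E\max_{i\in[r-1]}T_{i,r}(\nu)\le\sum_{k=0}^{r-1}\frac1{\nu-k}+\frac{s-r-1}{\nu-r+1}\le\sum_{k=0}^{s-2}\frac1{\nu-k}=c(\nu+1)-\frac1{\nu+1}.
\end{align*}
Finally, $c(\nu+1)\le\Delta(\nu)$ by the concavity of $g$.
\end{proof}

For $r=3$ we need an exact calculation.

\begin{lemma}\label{LEMMA:three}
Let $r=s=3$ and $\nu\ge3$. Let $j_1,j_2\in\{1,2\}$ be uniformly random, independent of each other and of the variables $E_{i,k}$. Then
\begin{align*}
 Y\coloneqq\max\left\{T_{1,j_1}(\nu),\ T_{2,j_2}(\nu),\ \min\{T_{1,3}(\nu),T_{2,3}(\nu)\}\right\}
\end{align*}
satisfies $\E\,Y\le\Delta(\nu)-\frac1{100\nu}$.
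\end{lemma}
\begin{proof}
View $T_{i,j}(\nu)$ as the $j$-th arrival time of a process $i$ whose rate is $\nu-k$ after $k$ arrivals. Run processes $1$ and $2$ until one of them has three arrivals. After $k$ arrivals in total, their joint rate is $2\nu-k$. We stop at the third, fourth or fifth arrival, with probabilities $p_3$, $p_4$ and $1-p_3-p_4$ respectively, where
\begin{align*}
 p_3=\frac{2(\nu)_3}{(2\nu)_3}=\frac{\nu-2}{2(2\nu-1)}
 \quad\text{and}\quad
 p_4=\frac{3\nu}{2\nu-3}\,p_3.
\end{align*}
In these three cases the other process has had $0$, $1$ and $2$ arrivals. The expected remaining wait until time $Y$ is accordingly $\frac1\nu+\frac1{2(\nu-1)}$, $\frac1{2(\nu-1)}$ and $0$. Hence
\begin{align*}
 \E\,Y&=\frac1{2\nu}+\frac1{2\nu-1}+\frac1{2\nu-2}+\frac{1-p_3}{2\nu-3}+\frac{1-p_3-p_4}{2\nu-4}+\frac{p_3}{\nu}+\frac{p_3+p_4}{2(\nu-1)}\\
 &=\frac3{2\nu}+\frac1{\nu-1}+\frac1{2(\nu-2)}-\frac3{4(2\nu-1)}.
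\end{align*}
Put $x\coloneqq2\nu-1\ge5$. Then
\begin{align*}
 x\,\E\,Y&=\frac{21}4-\frac3{x+1}+\frac2{x-1}+\frac3{x-3}\le\frac{21}4+\frac3{x-3},\\
 x\,\Delta(\nu)&=x\ln\frac{x+3}{x-3}\ge6+\frac{18}{x^2}+\frac{97}{x^4}.
\end{align*}
Since $50x\le100\nu$, it suffices to show that $D\coloneqq\frac34+\frac{18}{x^2}+\frac{97}{x^4}-\frac3{x-3}\ge\frac1{50}$. If $x\ge11$, then $D\ge\frac38$. If $7\le x\le11$, then $D\ge\frac{18}{121}$. If $5\le x\le7$, then $(x-3)/x^2\ge\frac2{25}$, and so
\begin{align*}
 (x-3)D\ge\frac32+\frac{36}{25}+\frac{97}{49}\cdot\frac2{25}-3>0.09.
\end{align*}
As $x-3\le4$, this gives $D>\frac1{50}$.
\end{proof}

\section{An LYM-type inequality for frames}\label{SEC:LYM}
Suppose that $\cH$ has a frame, and consider the following \textbf{greedy process}. Give each vertex $x$ an independent exponential arrival time $t_x$ of mean $1$. Start from the empty set, go through the vertices in order of arrival, and add a vertex whenever the enlarged set is still contained in some frame. The final set is a frame, since a frame containing it cannot contain a rejected vertex. Let $p(I)$ be the probability that the final set is $I$, so that
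\begin{align}\label{equ:total}
 \sum_{I}p(I)=1.
\end{align}

Bounding a count by the total probability of a random procedure is a classical idea. It underlies Lubell's proof of the LYM inequality~\cite{Lub66} and the Caro--Wei bound (see~\cite{AS08}), and it is used in the study of inducibility~\cite{PG75,KNV19}. The point here is to estimate $p(I)$ with no loss at all when $\cH$ is complete $\ell$-chromatic.

\begin{proposition}\label{PROP:LYM}
For every frame $I$ with blocks $B_1,\dots,B_\ell$, there are integers $n_1,\dots,n_\ell\ge s$ with sum $n$ and a real number $\sigma(I)\ge0$ such that the following statements hold.
\begin{enumerate}[label=(\roman*)]
 \item The block $B_i$ has at most $n_i-s$ clones, for each $i\in[\ell]$.
 \item $p(I)\ge e^{\sigma(I)}\prod_{i=1}^{\ell}\binom{n_i}{s}^{-1}$.
 \item Let $u(I)$ be the number of vertices outside $I$ that are not clones. If $u(I)>0$, then $\sigma(I)>0$.
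 \item For every $\gamma>0$ there is $\kappa=\kappa(r,\ell,\gamma)>0$ such that, if $n\ge2s/\gamma$ and $\min_in_i\ge\gamma n$, then $\sigma(I)\ge\kappa\,u(I)/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first choose the part sizes. Assign each vertex outside $I$ that is not a stray to one block containing one of its certificates. Let $a_i-s$ be the number of vertices assigned to $B_i$, and let $b$ be the number of strays. Then $\sum_ia_i+b=n$, and every clone of $B_i$ is assigned to $B_i$.

The strays are used to fill up the smallest classes. Choose the real number $\nu\ge\min_ia_i$ for which the numbers $\nu_i\coloneqq\max\{a_i,\nu\}$ have sum $n$. Write $\nu=N+x$ with $N$ an integer and $0\le x<1$, and let $J\coloneqq\{i\colon a_i\le N\}$. Then $b=\sum_{i\in J}(\nu-a_i)$, so $x|J|$ is an integer and $x|J|\le b$. Put $n_i\coloneqq N+1$ for $x|J|$ indices $i\in J$, put $n_i\coloneqq N$ for the other $i\in J$, and put $n_i\coloneqq a_i$ for $i\notin J$. These integers have sum $n$ and satisfy $n_i\ge a_i$, which proves (i).

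Next we estimate $p(I)$. For $\mathbf t=(t_y)_{y\in I}$ and $t\ge0$, let $I_t\coloneqq\{y\in I\colon t_y\le t\}$. For $z\notin I$, define
\begin{align*}
 \tau_z=\tau_z(\mathbf t)\coloneqq\min\left\{t\ge0\colon\text{no frame contains } I_t+z\right\}.
\end{align*}
This is finite because all frames have the same size. Suppose that $t_z>\tau_z$ for all $z\notin I$. By induction on the arrivals, the process then accepts every vertex of $I$ and rejects all others. Hence
\begin{align}\label{equ:integral}
 p(I)\ge\int_{[0,\infty)^I}\exp\Big(-\sum_{y\in I}t_y-\sum_{z\notin I}\tau_z(\mathbf t)\Big)\,\mathrm d\mathbf t.
\end{align}

We now change the measure. Order each block uniformly at random, independently of everything else, and give the $j$-th vertex of $B_i$ the time $T_{i,j}\coloneqq T_{i,j}(\nu_i)$ from~\eqref{equ:T}. From here on, $\E$ refers to this random vector $\mathbf t$. For fixed orders, the gaps between consecutive times in $B_i$ are independent exponential variables with rates $\nu_i,\nu_i-1,\dots,\nu_i-s+1$. So $\mathbf t$ has density
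\begin{align*}
 \prod_{i=1}^{\ell}\binom{\nu_i}{s}\exp\Big(-\sum_{y\in B_i}t_y-(\nu_i-s)\max_{y\in B_i}t_y\Big).
\end{align*}
Writing~\eqref{equ:integral} as an expectation and applying Jensen's inequality, we obtain
\begin{align}
 \ln p(I)&\ge-\sum_{i}g(\nu_i)+\sum_{i}(\nu_i-s)\,c(\nu_i)-\sum_{z\notin I}\E\,\tau_z\notag\\
 &=-\sum_{i}g(\nu_i)+\sum_{i}(a_i-s)\,c(\nu_i)+b\,c(\nu)-\sum_{z\notin I}\E\,\tau_z.\label{equ:Jensen}
\end{align}
The equality holds because $\sum_i(\nu_i-a_i)=b$, and $\nu_i=\nu$ whenever $\nu_i>a_i$. Define
\begin{align*}
 \sigma_z\coloneqq
 \begin{cases}
 c(\nu_i)-\E\,\tau_z, & \text{if $z$ is assigned to $B_i$},\\
 \Delta(\nu)-\E\,\tau_z, & \text{if $z$ is a stray},
 \end{cases}
 \qquad\text{and}\qquad
 \sigma(I)\coloneqq\sum_{z\notin I}\sigma_z.
\end{align*}
By~\eqref{equ:Jensen}, the inequalities $b\ge x|J|$ and $c(\nu)\ge\Delta(\nu)$, and Lemma~\ref{LEMMA:round},
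\begin{align*}
 \ln p(I)-\sigma(I)\ge-\sum_{i\notin J}g(a_i)-|J|\left(g(\nu)-x\left(c(\nu)-\Delta(\nu)\right)\right)\ge-\sum_{i=1}^{\ell}g(n_i).
\end{align*}
This is (ii). It remains to bound each $\sigma_z$ from below.

\medskip
\noindent\textbf{Case 1: $z$ is a stray.}
Condition on the set formed by the first $r-1$ vertices of each block. By Fact~\ref{FACT:frame}(ii), the union of these sets contains a certificate $C$ of $z$, which we choose as a function of these sets alone. Since $z$ is a stray, $C$ meets between $2$ and $r-1$ blocks. By Lemma~\ref{LEMMA:dead}(ii), $\tau_z$ is at most the first time by which all of $C$, and $r$ vertices of some block meeting $C$, have arrived. Recall that $T_{i,j}\le T_{i,j}(\nu)$, and that the variables $E_{i,k}$ are independent of the orders.

If $r\ge4$, then $\tau_z$ is at most the maximum of $T_{i,r}(\nu)$ over the blocks $B_i$ meeting $C$, so Lemma~\ref{LEMMA:large-r} applies. If $r=3$, then $C$ has one vertex in each of two blocks. Given the conditioning, each of these two vertices is first or second in its block with probability $1/2$, independently of the other. So Lemma~\ref{LEMMA:three} applies. In both cases
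\begin{align*}
 \sigma_z\ge\frac1{100\nu}\ge\frac1{100n}.
\end{align*}

\noindent\textbf{Case 2: $z$ is assigned to $B_i$.}
Lemma~\ref{LEMMA:dead}(i) gives $\tau_z\le T_{i,s}$. Hence $\sigma_z=\E[T_{i,s}-\tau_z]\ge0$.

Suppose in addition that $z$ is not a clone. Then $z$ has a certificate $C$ that meets a block $B_j$ with $j\ne i$. Choose $y\in B_i\setminus C$. By Lemma~\ref{LEMMA:dead} with $S=I-y$ and $B=B_j$, no frame contains $I-y+z$. So on the event that $y$ is the last vertex of $I$ to arrive, we have
\begin{align*}
 T_{i,s}-\tau_z\ge t_y-\max_{y'\in I-y}t_{y'}>0.
\end{align*}
This event has positive probability, so $\sigma_z>0$.

Finally, assume the hypotheses of (iv). Then $\gamma n/2\le\nu_j-s+1\le n$ for all $j\in[\ell]$. Consider the event that $y$ is last in $B_i$, that $E_{i,s}\ge1+2s/\gamma$, and that $E_{j,k}\le1$ for all other $(j,k)\in[\ell]\times[s]$. Its probability $\kappa'>0$ depends only on $r$, $\ell$ and $\gamma$. On this event, $t_y\ge(1+2s/\gamma)/n$, while all other times in $I$ are at most $2s/(\gamma n)$. Thus $\sigma_z\ge\kappa'/n$.

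\medskip
The two cases show that $\sigma(I)\ge0$. They also prove (iii), and (iv) with $\kappa=\min\{\kappa',1/100\}$.
\end{proof}

\section{Proofs for Theorems~\ref{THM:domination},~\ref{THM:exact}, and~\ref{THM:stability}}\label{SEC:proof-general}
Let $Q$ be anchored, with $Q_i$ and $A_i$ as in Definition~\ref{DEF:anchored}. Put $A\coloneqq A_1\cup\dots\cup A_\ell$, $q_i\coloneqq|Q_i|$ and $q\coloneqq v(Q)$. Let $\cH$ be an $n$-vertex $K$-free $r$-graph.

Every embedding $\phi$ of $Q$ into $\cH$ sends $A$ to a frame with blocks $\phi(A_1),\dots,\phi(A_\ell)$. By Definition~\ref{DEF:anchored}(ii), it sends each vertex of $Q_j\setminus A_j$ to a clone of $\phi(A_j)$. For a frame $I$, let $\emb(I)$ be the number of embeddings with $\phi(A)=I$, and let $\mathbf n(I)=(n_1,\dots,n_\ell)$ be given by Proposition~\ref{PROP:LYM}. Part (i) of that proposition gives
\begin{align*}
 \emb(I)\le(s!)^\ell\sum_{\pi}\prod_{j=1}^{\ell}(n_{\pi(j)}-s)_{q_j-s}
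 =\prod_{i=1}^{\ell}\binom{n_i}{s}^{-1}\sum_{\pi}\prod_{j=1}^{\ell}(n_{\pi(j)})_{q_j},
\end{align*}
where $\pi$ ranges over the permutations of $[\ell]$. The last sum counts the injections that send $Q_1,\dots,Q_\ell$ into distinct parts of $\cB(\mathbf n(I))$. By Definition~\ref{DEF:anchored}(i), all of these are embeddings. Proposition~\ref{PROP:LYM}(ii) now yields the key inequality
\begin{align}\label{equ:key}
 \emb(I)\le p(I)\,e^{-\sigma(I)}\,\inj\left(Q,\cB(\mathbf n(I))\right).
\end{align}

\begin{proof}[Proof of Theorem~\ref{THM:domination}]
If $\cH$ has no frame, then it contains no anchored $r$-graph, and any $\mathbf B$ will do. Otherwise, let $I$ be the outcome of the greedy process and put $\mathbf B\coloneqq\cB(\mathbf n(I))$. This choice does not depend on $Q$. Summing~\eqref{equ:key} over all frames gives the desired inequality.
\end{proof}

Let $M$ be the maximum of $\inj(Q,\cB(\mathbf n))$ over all $\mathbf n$ with sum $n$. Complete $\ell$-chromatic $r$-graphs are $K$-free, so Theorem~\ref{THM:domination} shows that $\inj(n,Q,K)=M$.

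\begin{proof}[Proof of Theorem~\ref{THM:exact}]
Since $n\ge q$, we have $\inj(Q,\cH)=M>0$, so $\cH$ has a frame. Every frame has $p(I)>0$. Hence~\eqref{equ:total} and~\eqref{equ:key} force $\sigma(I)=0$ for every frame $I$. By Proposition~\ref{PROP:LYM}(iii), every vertex outside a frame is a clone of one of its blocks.

Fix a frame $I$, and let $V_i$ consist of the block $B_i$ and its clones. Then $V_1,\dots,V_\ell$ partition $V(\cH)$. Replace a vertex $y\in B_i$ by a clone of $B_i$. By Fact~\ref{FACT:exchange}, this gives a frame that defines the same partition; the vertex $y$ stays in the $i$-th class because $B_i-y$ contains a certificate of $y$. Repeating such replacements, we see that any choice of $s$ vertices from each $V_i$ gives the blocks of a frame. As $s\ge r$, every $r$-set lies in one of these frames. It follows from Fact~\ref{FACT:frame}(i) that $\cH=\cB(V_1,\dots,V_\ell)$.
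\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:stability}]
Let $\delta$ be small and $n$ be large. All implicit constants below depend only on $Q$, $r$ and $\ell$. Note that $M=\Theta(n^q)$. Call a frame $I$ \textbf{good} if
\begin{align*}
 e^{-\sigma(I)}\,\inj\left(Q,\cB(\mathbf n(I))\right)\ge(1-\sqrt\delta)M,
\end{align*}
and \textbf{bad} otherwise.

By~\eqref{equ:total},~\eqref{equ:key} and the assumption on $\cH$, the bad frames have total probability at most $\sqrt\delta$. Since $p(I)\ge n^{-s\ell}$, there are at most $\sqrt\delta\,n^{s\ell}$ bad frames. By~\eqref{equ:key}, they account for at most $\sqrt\delta M$ embeddings. Since $\emb(I)=O(n^{q-s\ell})$ for every frame, there are $\Omega(n^{s\ell})$ good frames.

A good frame $I$ has $\sigma(I)=O(\sqrt\delta)$ and $\inj(Q,\cB(\mathbf n(I)))\ge M/2$. Every frame of $\cB(\mathbf n(I))$ meets every part, so the second inequality implies $\min_in_i=\Omega(n)$. By Proposition~\ref{PROP:LYM}(iv),
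\begin{align}\label{equ:few}
 u(I)=O(\sqrt\delta\,n)\quad\text{for every good frame } I.
\end{align}

For $j\in[r]$, let $\beta_j(I)$ be the number of bad frames $I'$ with $|I'\setminus I|=j$. Each bad frame is counted in $\beta_j(I)$ for $O(n^j)$ frames $I$. Averaging $\sum_j\beta_j(I)/n^j$ over the good frames, we find a good frame $I_0$ such that
\begin{align}\label{equ:beta}
 \beta_j(I_0)=O(\sqrt\delta\,n^j)\quad\text{for all } j\in[r].
\end{align}
Let $V_i$ consist of the $i$-th block of $I_0$ and its clones, and add the remaining vertices to $V_1$.

Choose vertices $z_1,\dots,z_r$ independently and uniformly at random. We try to construct good frames $I_1,\dots,I_r$ in turn. Step $j$ requires that $z_j$ lie outside each of $I_0,\dots,I_{j-1}$ and be a clone in each of them. By Fact~\ref{FACT:exchange}, $z_j$ is then a clone of the block with the same index in all these frames. Let $I_j$ be obtained from $I_{j-1}$ by substituting $z_j$ for the first vertex of $I_0$, in some fixed order, that remains in this block. Such a vertex exists because $s\ge r$. Step $j$ also requires that $I_j$ be good.

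By~\eqref{equ:few}, the probability that the construction first fails at the first requirement of step $j$ is $O(\sqrt\delta+1/n)$. Since $I_j\setminus I_0=\{z_1,\dots,z_j\}$, a given frame arises as $I_j$ from at most $j!$ sequences $(z_1,\dots,z_j)$. So by~\eqref{equ:beta}, the probability of first failing at the second requirement is $O(\sqrt\delta)$.

Suppose that all steps succeed. Then $\{z_1,\dots,z_r\}$ is an $r$-subset of $I_r$, and $z_j$ lies in the $i$-th block of $I_r$ exactly when $z_j\in V_i$. Hence this $r$-set belongs to $\cH$ if and only if it belongs to $\cB(V_1,\dots,V_\ell)$. The two $r$-graphs therefore differ in $O(\sqrt\delta+1/n)\,n^r$ edges, which is at most $\varepsilon n^r$ for suitable $\delta$ and $N_0$.
\end{proof}

\section{Proofs for Theorem~\ref{THM:good} and Propositions~\ref{PROP:sharp} and~\ref{PROP:degree}}\label{SEC:proof-applications}

\begin{proof}[Proof of Theorem~\ref{THM:good}]
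Write $q=a\ell+b$ with $a\ge s$ and $0\le b<\ell$. By Theorem~\ref{THM:exact}, every extremal $r$-graph has the form $\cB(\mathbf n)$. In a copy of $B^r(q,\ell)$ in $\cB(\mathbf n)$, every $r$-subset of a part is a non-edge by Fact~\ref{FACT:frame}(i). So the parts of the copy lie in distinct parts of $\cB(\mathbf n)$. Hence $n_i\ge a$ for all $i$, and the number of copies is
\begin{align*}
 \sum_{S\in\binom{[\ell]}{b}}\prod_{i\in S}\binom{n_i}{a+1}\prod_{i\notin S}\binom{n_i}{a}
 =\frac{e_b(n_1-a,\dots,n_\ell-a)}{(a+1)^b}\prod_{i=1}^{\ell}\binom{n_i}{a},
\end{align*}
where $e_b$ is the $b$-th elementary symmetric polynomial. This number is positive since $n\ge q$. If $n_i\ge n_j+2$, then moving a vertex from part $i$ to part $j$ does not decrease the value of $e_b$, and it strictly increases the last product. So the parts are balanced.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:sharp}]
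Let $a\coloneqq r-1-\lceil3\ln r\rceil$ and $t\coloneqq(r-1)\ell+1$. Since $a<r$, we have $Q=K^r_{a\ell}$. We use a blown-up random construction, in the spirit of Frankl--R\"{o}dl~\cite{FR85}. Implicit constants depend only on $\ell$.

Put $D\coloneqq\binom tr$, $N\coloneqq r^2D$ and $\rho\coloneqq(t\ln N+2)/D$. Then $\rho=O(r^2/D)$, and $\rho<1$ for large $r$. Take each $r$-subset of $[N]$ independently with probability $\rho$. The expected number of $t$-sets containing no chosen set is at most $N^te^{-\rho D}=e^{-2}$. With probability at least $1/2$, at most $2\rho\binom Nr$ sets are chosen. Hence some $r$-graph $\mathcal G$ on $[N]$ has at most $2\rho\binom Nr$ edges and has an edge inside every $t$-set.

Split $n$ vertices into $N$ nearly equal classes indexed by $[N]$. Let $\cH$ consist of the $r$-sets that meet $r$ distinct classes whose indices do not form an edge of $\mathcal G$. Then $\cH$ is $K$-free. For large $n$, the proportion of $r$-sets missing from $\cH$ is at most $2\rho+r^2/N=O(r^2/D)$. So the proportion of $a\ell$-sets that do not span a clique is at most
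\begin{align*}
 O(r^2)\binom{a\ell}{r}\Big/\binom tr\le O(r^2)\left(\frac{a}{r-1}\right)^r=O(1/r).
\end{align*}

In a complete $\ell$-chromatic $r$-graph, on the other hand, a clique has at most $r-1$ vertices in the largest part. The proportion of $a\ell$-sets spanning a clique is thus at most $\Pr\left(\mathrm{Bin}(a\ell,1/\ell)\le r-1\right)+o(1)$ as $n\to\infty$. Since $r-1-a=o(\sqrt r)$, the Central Limit Theorem shows that this probability tends to $1/2$ as $r\to\infty$. Hence $\cH$ has more copies of $Q$ when $r$ is large and $n$ is large in terms of $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:degree}]
Let $\cB=\cB(V_1,\dots,V_\ell)$ attain $\inj(n,Q,K)=\Theta(n^q)$, where $q=v(Q)$. Every part has size $\Omega(n)$. Moving one vertex to the part of another changes the count by the difference of their $Q$-degrees, up to $O(n^{q-2})$. By extremality, all $Q$-degrees in $\cB$ are therefore within $O(n^{q-2})$ of their average $q\,\inj(n,Q,K)/n$.

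Fix an $r$-set $e\subset V_1$ and an $(r-1)$-set $S\subset e$. Let $\cH$ be obtained from $\cB$ by deleting all edges containing $S$ and then adding $e$. The only clique of $\cH$ containing $e$ is $e$ itself, so $\cH$ is $K$-free. Since $|S|\ge2$, each $Q$-degree drops by $O(n^{q-2})$. Removing a vertex of $S$ leaves a subgraph of $\cB$.

Suppose that $V(\cH)$ is colored with $\ell$ colors so that no edge is monochromatic. Each set $V_i\setminus S$ contains $r$ vertices of one color $c_i$. No vertex outside $V_i$ has color $c_i$, since it would form a monochromatic edge with $r-1$ of them. So $c_1,\dots,c_\ell$ are distinct, and all of $V_1$ has color $c_1$. Then $e$ is monochromatic, a contradiction.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}
Let $s_\ast(r)$ be the least integer such that the conclusion of Theorem~\ref{THM:GPS} holds for every $\ell$ whenever all parts of $Q$ have size at least $s_\ast(r)$. Our results, together with~\cite{MZ26}, give
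\begin{align*}
 s_\ast(3)\in\{2,3\}
 \quad\text{and}\quad
 r-O(\log r)\le s_\ast(r)\le r+O(\sqrt{r\log r}).
\end{align*}
It would be interesting to know whether $s_\ast(r)\le r$ for all $r$.

For $r=3$, the most natural case left open is the one where all parts have size $2$, so that $Q$ is a clique. In this case our estimate for strays is not strong enough. The analog of Lemma~\ref{LEMMA:three} gives $(35/16+o(1))/\nu$, where $(2+o(1))/\nu$ would be needed. We still expect the following to hold. The case $\ell=2$ is Bodn\'{a}r's theorem~\cite{Bod23}.

\begin{conjecture}
For every $\ell\ge2$, the Tur\'{a}n $3$-graph $B^3(n,\ell)$ asymptotically maximizes the number of copies of $K^3_{2\ell}$ among $n$-vertex $K^3_{2\ell+1}$-free $3$-graphs.
\end{conjecture}

Finally, our method requires the forbidden clique to have $(r-1)\ell+1$ vertices. It does not cover the other orders, and in particular it says nothing about the tetrahedron $K_4^3$.

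\end{document}
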